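\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\noi}{\noindent}
\newcommand{\QED}{\nopagebreak{\hspace*{\fill}$\rule{1ex}{1.4ex}$\medskip}}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\symdif}{\mathbin{\vartriangle}}

\begin{document}

\title{A short proof that contact processes surviving on\\
nonamenable groups grow exponentially}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noi
This paper gives a short proof of Swart's theorem on the exponential growth
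rate of contact processes on countable groups, and hence of extinction at
criticality in the nonamenable case. Duality turns the expected number of
infected sites into the expected size of a product set, to which the
definition of nonamenability can be applied directly. The proof needs no
eigenmeasures and works under a weaker irreducibility assumption.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

The subject of this paper is the expected number of infected sites of a
contact process on a countable group. This quantity has an exponential growth
rate $r$, whose sign carries information about survival. Swart
\cite[Thm~1.2]{Swa09} established six properties of $r$. The deepest of them
says that on a nonamenable group, survival forces $r>0$. Combined with the
others, it shows that there is no survival at the critical point. Extinction
at criticality had been proved earlier on $\Z^d$ by Bezuidenhout and Grimmett
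\cite{BG90}, and on regular trees by Pemantle \cite{Pem92} and Morrow,
Schinazi, and Zhang \cite{MSZ94}. (The book \cite{Lig99} covers both cases.)

The proof in \cite{Swa09} goes through eigenmeasures, which are possibly
infinite measures that the dynamics preserves up to an exponential factor.
These are constructed by a compactness argument. For $r=0$ they are identified
with the upper invariant law by classifying certain harmonic functions. This
gives a limit theorem for the process viewed from a typical infected site,
which is finally shown to contradict Kesten's spectral gap theorem for random
walks. The converse implication, that $r>0$ implies survival, is also derived
from eigenmeasures, and so is its recent extension to additive systems by
Campailla and Swart \cite[Prop.~4.7]{CS26}.

Below we prove all six properties using only the first two moments of the
number of infected sites at finite times. The main observation is that on a
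nonamenable group, starting from a suitable finite set rather than from a
single site multiplies the first moment by as large a factor as we like,
uniformly in time.

\subsection{Set-up}

We keep the notation of \cite{Swa09}. Throughout, $\La$ is a finite or
countably infinite group, written multiplicatively, with unit element $0$. We
fix a {\em recovery rate} $\de\geq 0$ and {\em infection rates} $a(i,j)\geq 0$,
not necessarily symmetric, such that
\begin{equation}\label{assum}
a(ki,kj)=a(i,j)\quad(i,j,k\in\La)\qquad\mbox{and}\qquad
|a|:=\sum_ia(0,i)<\infty.
\end{equation}
The {\em $(\La,a,\de)$-contact process} is the continuous-time Markov chain on
the finite subsets of $\La$ that, when in state $A$, adds each $j\notin A$ at
rate $\sum_{i\in A}a(i,j)$ and removes each $i\in A$ at rate $\de$. The
diagonal of $a$ plays no role and we take it to be zero. The total jump rate
in state $A$ is at most $(|a|+\de)|A|$, so by comparison with a Yule process,
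the chain does not explode.

We write $(\eta^A_t)_{t\geq 0}$ for the process with initial state $A$,
abbreviate $\eta_t:=\eta^{\{0\}}_t$, and put
\begin{equation}
\pi_t(A):=\E\big[|\eta^A_t|\big],\qquad\pi_t:=\pi_t(\{0\}),\qquad
\rho:=\P[\eta_t\neq\emptyset\ \forall t\geq 0].
\end{equation}
The process {\em survives} if $\rho>0$ and {\em dies out} otherwise. The
following lemma is \cite[Lemma~1.1]{Swa09}; we include its proof.

\begin{lemma}{\bf(Exponential growth rate)}\label{L:rate}
For finite nonempty $A\subset\La$, the limit
\begin{equation}
r=r(\La,a,\de):=\lim_{t\to\infty}\tfrac{1}{t}\log\pi_t(A)
\end{equation}
exists, does not depend on $A$, and lies in $[-\de,|a|-\de]$.
\end{lemma}

\subsection{The exponential growth rate}

For $A,B\subset\La$, let $AB:=\{ij:i\in A,\ j\in B\}$ and
$A^{-1}:=\{i^{-1}:i\in A\}$. Powers of sets are defined accordingly, with
$A^0:=\{0\}$, and $\symdif$ stands for the symmetric difference. The group
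$\La$ is {\em nonamenable} if there are a finite nonempty $\De\subset\La$ and
an $\eps>0$ such that
\begin{equation}\label{nonamen}
|(F\De)\symdif F|\geq\eps|F|\qquad\mbox{for all finite }F\subset\La.
\end{equation}
When $\La$ is finitely generated, $|i|$ denotes the word length of $i$ with
respect to some fixed finite symmetric generating set, and {\em subexponential
growth} means that $\frac{1}{n}\log|\{i:|i|\leq n\}|\to 0$.

The {\em reversed rates} $a^\dagger(i,j):=a(j,i)$ again satisfy (\ref{assum}),
because $a^\dagger(0,i)=a(0,i^{-1})$. We call $a$ {\em irreducible} if
\begin{equation}\label{irr}
S:=\{i\in\La:a(0,i)>0\}\quad\mbox{generates $\La$ as a group.}
\end{equation}

\begin{theorem}{\bf(Properties of the exponential growth rate)}\label{T:main}
For every $(\La,a,\de)$-contact process, the rate $r=r(\La,a,\de)$ has the
following properties.
\begin{itemize}
\item[\rm(a)] Replacing $a$ by $a^\dagger$ does not change $r$.

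\item[\rm(b)] $0\leq r(\La,a,\de)-r(\La,a,\de')\leq\de'-\de$ whenever
$0\leq\de\leq\de'$.

\item[\rm(c)] Survival implies $r\geq 0$.

\item[\rm(d)] $r>0$ implies survival.

\item[\rm(e)] Suppose that $\La$ is a finitely generated group of
subexponential growth and that $\sum_ia(0,i)e^{\eps|i|}$ is finite for some
$\eps>0$. Then $r\leq 0$.

\item[\rm(f)] Suppose that $\La$ is nonamenable and that $a$ is irreducible.
Then survival implies $r>0$.
\end{itemize}
\end{theorem}

This is \cite[Thm~1.2]{Swa09}, except that part~(f) is proved there under the
assumption $\bigcup_{n,m\geq 0}S^{-n}S^m=\La=\bigcup_{n,m\geq 0}S^nS^{-m}$.
That assumption implies (\ref{irr}), and it is strictly stronger, as one sees
by taking for $S$ a basis of the free group of rank two.

Let $\de_{\rm c}$ be the supremum of all $\de$ for which the
$(\La,a,\de)$-contact process survives. As in \cite[Cor.~1.3]{Swa09}, the
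theorem has the following consequence.

\begin{corollary}{\bf(Extinction at criticality)}\label{C:crit}
For irreducible infection rates on a nonamenable group, one has
$\de_{\rm c}>0$, and the process with recovery rate $\de_{\rm c}$ dies out.
\end{corollary}

Here is the proof of part~(f) in brief. By duality,
$\pi_t(B)=\E[|F_tB^{-1}|]$ for a random finite set $F_t$ that does not depend
on $B$. Given $K$, nonamenability therefore provides a finite set $B$ with
$\pi_t(B)\geq K\pi_t$ for all $t$. With probability at least $\rho$, the
process at some time covers a translate of $B$, and from then on it is worth,
in expectation, at least $K$ copies of the original process. If $K\rho>1$,
this forces exponential growth.

\subsection{Discussion and outline}

Several ingredients come from earlier work. The duality computation behind
Lemma~\ref{L:prod} appears in \cite{Swa09}, in the proofs of Theorem~1.2~(a)
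and Proposition~1.4. What we add is to read its outcome as the size of a
product set and to apply (\ref{nonamen}) to that set. Waiting for a translate
of a given finite set is the idea of \cite[Prop.~3.6 and Lemma~3.7]{Swa09},
where it serves to bound harmonic functions. Using the first such time spares
us the proof that surviving processes become large. On trees, one can restart
the process from many sites with disjoint subtrees and compare it with a
branching process; see \cite{MSZ94} and, for a version with stopping times,
Huang \cite{Hua19}. Our renewal inequality (\ref{renew}) is a first moment
substitute for this comparison, which requires no disjoint regions.

Part~(d) is proved by a variance estimate in \cite[Prop.~4.1]{Swa09} too. We
apply the estimate to $|\eta_t|$ itself instead of to an eigenfunction, which
gives a bound resembling the tree graph inequality of Aizenman and Newman
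\cite{AN84}, and we then use it at well-chosen times. Alternatively, (d) can
be deduced from (b) and the sharpness of the phase transition
\cite{AJ07,Swa18}, at the price of differential inequalities or eigenmeasures.
The proofs of Lemma~\ref{L:rate} and of parts~(a) and (c) are essentially
Swart's. For (b) and (e) we use his coupling and his splitting of the lattice,
but can do without Russo's formula and large deviation theory.

We do not recover the results of \cite{Swa09} about eigenmeasures and typical
infected sites, which are of interest in their own right. Nor does our method
address the question, raised there, whether survival implies $r>0$ on amenable
groups of exponential growth.

Section~\ref{S:const} contains the moment formulas, and Section~\ref{S:proof}
derives the results stated above from them. We take for granted the graphical
representation, Fekete's lemma, and the $L^2$ isometry for martingales,
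recalled in (\ref{iso}). No result of \cite{Swa09} is used.

\section{Construction and basic properties}\label{S:const}

\subsection{Graphical representation}

We construct the process in the usual way (see \cite[Section~I.1]{Lig99}).
According to independent Poisson processes in time, place recovery symbols at
each site with rate $\de$, and arrows from $i$ to $j$ with rate $a(i,j)$. A
{\em path} on $[0,t]$ is a right-continuous function $[0,t]\to\La$ with
finitely many jumps, each of them along an arrow, whose graph contains no
recovery symbol. Then $\eta^A_t$ can be realized as the set of endpoints of
the paths on $[0,t]$ that start in $A$.

In this construction $\eta^{A\cup B}_t=\eta^A_t\cup\eta^B_t$, and
$\eta^{iA}_t$ has the same law as $i\eta^A_t$. Hence
\begin{equation}\label{add}
\pi_t(iA)=\pi_t(A)\qquad\mbox{and}\qquad
\pi_t(A)\leq\pi_t(A\cup\{i\})\leq\pi_t(A)+\pi_t.
\end{equation}
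Reversing both time and the direction of the arrows, we see that
\begin{equation}
F_t:=\{i\in\La:0\in\eta^{\{i\}}_t\}
\end{equation}
is distributed as the state at time $t$ of the $(\La,a^\dagger,\de)$-contact
process started in $\{0\}$. In particular, $F_t$ is a.s.\ finite.

\subsection{First moments}

\begin{lemma}{\bf(Product formula)}\label{L:prod}
For finite $B\subset\La$ and $t\geq 0$, one has
$\pi_t(B)=\E\big[|F_tB^{-1}|\big]$.
\end{lemma}
{\bf Proof} Shift invariance gives
\[
\P[j\in\eta^B_t]=\P[0\in\eta^{j^{-1}B}_t]
=\P[j^{-1}B\cap F_t\neq\emptyset]=\P[j^{-1}\in F_tB^{-1}].
\]
Now sum over $j\in\La$.\QED

\begin{lemma}{\bf(Path counting)}\label{L:count}
Let $w:\La\to[0,\infty)$ satisfy $w(0)=1$ and $w(ij)\leq w(i)w(j)$ for all
$i,j$, and assume that $c:=\sum_ia(0,i)w(i)<\infty$. Then
\begin{equation}
\E\Big[\sum_{i\in\eta_t}w(i)\Big]\leq e^{(c-\de)t}\qquad(t\geq 0).
\end{equation}
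\end{lemma}
{\bf Proof} The expected number of paths on $[0,t]$ whose successive positions
are $0$, $g_1$, $g_1g_2$, \ldots, $g_1\cdots g_n$ equals
$e^{-\de t}\frac{t^n}{n!}\prod_{k=1}^na(0,g_k)$. The value of $w$ at the
endpoint of such a path is at most $\prod_{k=1}^nw(g_k)$. Summing over
$g_1,\ldots,g_n$ and $n\geq 0$ gives the bound
$e^{-\de t}\sum_n(ct)^n/n!$.\QED

The choice $w=1$ shows that $\pi_t\leq e^{(|a|-\de)t}$. Moreover,
$e^{-\de t}|A|\leq\pi_t(A)\leq\pi_t|A|$, where the lower bound counts the sites
of $A$ without recovery symbols in $[0,t]$ and the upper bound follows from
(\ref{add}). Since $\pi_{s+t}(A)=\E[\pi_t(\eta^A_s)]$ by the Markov property,
we obtain
\begin{equation}\label{sub}
e^{-\de t}\pi_s(A)\leq\pi_{s+t}(A)\leq\pi_t\,\pi_s(A)
\leq e^{(|a|-\de)t}\pi_s(A)\qquad(s,t\geq 0).
\end{equation}
In particular, $t\mapsto\pi_t(A)$ is locally Lipschitz for each finite $A$.

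\subsection{Second moments}

If a cadlag martingale $(M_s)_{0\leq s\leq t}$ has a deterministic initial
value and paths of finite variation, then its quadratic variation is the sum
of its squared jumps, and
\begin{equation}\label{iso}
\E[M_t^2]=M_0^2+\E\Big[\sum_{0<s\leq t}(M_s-M_{s-})^2\Big]
\end{equation}
whenever the right-hand side is finite; see \cite[Section~II.6]{Pro04}.

\begin{lemma}{\bf(Second moment bound)}\label{L:second}
For all $t\geq 0$,
\begin{equation}
\E\big[|\eta_t|^2\big]\leq\pi_t^2+(|a|+\de)\int_0^t\pi_s\,\pi_{t-s}^2\,\di s.
\end{equation}
\end{lemma}
{\bf Proof} By the Markov property, $M_s:=\pi_{t-s}(\eta_s)$ is the
conditional expectation of $|\eta_t|$ given the process up to time $s$. Thus
$M$ is a martingale with $M_0=\pi_t$ and $M_t=|\eta_t|$. It is Lipschitz
between the finitely many jump times of $\eta$, so its paths are cadlag and of
finite variation. A jump of $\eta$ at time $s$ changes one site, so by
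(\ref{add}) it changes $M$ by at most $\pi_{t-s}$. Such jumps occur at rate at
most $(|a|+\de)|\eta_s|$. Therefore
\[
\E\Big[\sum_{0<s\leq t}(M_s-M_{s-})^2\Big]
\leq\int_0^t(|a|+\de)\,\E\big[|\eta_s|\big]\,\pi_{t-s}^2\,\di s,
\]
and the claim follows from (\ref{iso}).\QED

\section{Proof of the main results}\label{S:proof}

\subsection{Basic facts}

{\bf Proof of Lemma~\ref{L:rate}} By (\ref{sub}), the function
$t\mapsto\log\pi_t$ is continuous and subadditive, and lies between $-\de t$
and $(|a|-\de)t$. Fekete's lemma now gives the claim for $A=\{0\}$. The
general case follows since $\pi_t\leq\pi_t(A)\leq|A|\pi_t$ by
(\ref{add}).\QED

\noi
{\bf Proof of Theorem~\ref{T:main}~(a)} Lemma~\ref{L:prod} with $B=\{0\}$ says
that $\pi_t=\E[|F_t|]$, so $\pi_t$ is the same for $a$ and $a^\dagger$.\QED

\noi
{\bf Proof of Theorem~\ref{T:main}~(b)} Construct the process $\eta'$ with
recovery rate $\de'$ by adding independent recovery symbols with rate
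$\de'-\de$ to the graphical representation of $\eta$. Then
$\eta'_t\subset\eta_t$. Condition on the original graphical representation,
and for each $i\in\eta_t$ select one path on $[0,t]$ from $0$ to $i$. This
path avoids the new symbols with probability $e^{-(\de'-\de)t}$. Hence
$e^{-(\de'-\de)t}\pi_t\leq\E[|\eta'_t|]\leq\pi_t$, and it remains to take
exponential growth rates.\QED

\noi
{\bf Proof of Theorem~\ref{T:main}~(c)} One has
$\pi_t\geq\P[\eta_t\neq\emptyset]\geq\rho$ for all $t$.\QED

\subsection{Exponentially growing processes}

{\bf Proof of Theorem~\ref{T:main}~(d)} Let $r>0$ and fix $\la$ with
$r/2<\la<r$. The continuous function $u\mapsto e^{-\la u}\pi_u$ tends to
infinity, so there are arbitrarily large $t$ such that its maximum over
$[0,t]$ is attained at $t$. For these $t$, we have
$\pi_{t-s}\leq e^{-\la s}\pi_t$ for all $s\in[0,t]$, so Lemma~\ref{L:second}
yields
\[
\E\big[|\eta_t|^2\big]\leq C\pi_t^2,\qquad\mbox{where}\quad
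C:=1+(|a|+\de)\int_0^\infty\pi_s\,e^{-2\la s}\,\di s.
\]
The constant $C$ is finite because $2\la>r$. By Cauchy--Schwarz,
$\P[\eta_t\neq\emptyset]\geq\pi_t^2/\E[|\eta_t|^2]\geq 1/C$ for arbitrarily
large $t$. Since $\P[\eta_t\neq\emptyset]$ decreases to $\rho$, we get
$\rho\geq 1/C$.\QED

\subsection{Subexponential lattices}

{\bf Proof of Theorem~\ref{T:main}~(e)} We apply Lemma~\ref{L:count} with
$w(i):=e^{\eps|i|}$, for which $c$ is finite by assumption. Every site with
$|i|>ct/\eps$ satisfies $e^{-ct}w(i)\geq 1$, so
\[
\pi_t\leq\big|\{i:|i|\leq ct/\eps\}\big|
+e^{-ct}\,\E\Big[\sum_{i\in\eta_t}w(i)\Big]
\leq\big|\{i:|i|\leq ct/\eps\}\big|+1.
\]
The right-hand side grows subexponentially in $t$, whence $r\leq 0$.\QED

\subsection{Nonamenable lattices}

We first record the standard fact that nonamenability can be detected inside
any generating set. Recall the set $S$ from (\ref{irr}).

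\begin{lemma}{\bf(Expansion)}\label{L:expand}
If $\La$ is nonamenable and $a$ is irreducible, then there are a constant
$\kappa>1$ and a finite set $D$ with $0\in D\subset S\cup\{0\}$ such that
$|FD^{-1}|\geq\kappa|F|$ for all finite $F\subset\La$.
\end{lemma}
{\bf Proof} Take $\De$ and $\eps$ from (\ref{nonamen}) and write each element
of $\De$ as a word in $S\cup S^{-1}$. Let $L\geq 1$ bound the total length of
these words, and choose a finite $D$ with $0\in D\subset S\cup\{0\}$ such that
all their letters lie in $D\cup D^{-1}$. For finite $F$, the function
$\ell(g):=|(Fg)\symdif F|$ satisfies $\ell(gh)\leq\ell(g)+\ell(h)$ and
$\ell(g)=\ell(g^{-1})=2|Fg^{-1}\setminus F|$. Therefore
\[
\eps|F|\leq|(F\De)\symdif F|\leq\sum_{g\in\De}\ell(g)
\leq L\max_{d\in D}\ell(d)\leq 2L\,|FD^{-1}\setminus F|.
\]
As $F\subset FD^{-1}$, we can take $\kappa:=1+\eps/(2L)$.\QED

\noi
{\bf Proof of Theorem~\ref{T:main}~(f)} Assume that $\rho>0$. With $D$ and
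$\kappa$ as in Lemma~\ref{L:expand}, choose $m\geq 1$ so large that
$K:=\kappa^m$ satisfies $K\rho>1$, and put $B:=D^m$. Using
Lemma~\ref{L:prod}, and Lemma~\ref{L:expand} $m$ times, we find that
\begin{equation}\label{gain}
\pi_t(B)=\E\big[|F_t(D^{-1})^m|\big]\geq K\,\E\big[|F_t|\big]=K\pi_t
\qquad(t\geq 0).
\end{equation}

Next, we note that $p:=\P[\eta_1\supset B]>0$. Indeed, with positive
probability there is no recovery symbol in $B\times[0,1]$, while for all
$i\in B$, $d\in D\setminus\{0\}$, and $k=1,\ldots,m$ there is an arrow from $i$
to $id$ at some time in $(\frac{k-1}{m},\frac{k}{m})$. On this event
$\eta_{k/m}\supset D^k$ for $k=0,\ldots,m$, by induction. Define
\[
\tau:=\inf\big\{n\in\{1,2,\ldots\}:\eta_n\supset iB\mbox{ for some }
i\in\La\big\}.
\]
Given the process up to time $n$, if $i\in\eta_n$, then $\eta_{n+1}\supset iB$
with probability at least $p$. Hence
$\P[\tau>n,\ \eta_n\neq\emptyset]\leq(1-p)^n$, which shows that
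$\P[\tau<\infty]\geq\rho$. Since $K\rho>1$, we can choose $z\in(0,1)$ such
that
\[
\theta:=K\sum_{k=1}^\infty\P[\tau=k]\,z^k>1.
\]

On the event $\{\tau=k\}$, formulas (\ref{add}) and (\ref{gain}) give
$\pi_t(\eta_k)\geq\pi_t(B)\geq K\pi_t$ for all $t$. By the Markov property, it
follows that
\begin{equation}\label{renew}
\pi_n\geq\sum_{k=1}^n\E\big[1_{\{\tau=k\}}\pi_{n-k}(\eta_k)\big]
\geq K\sum_{k=1}^n\P[\tau=k]\,\pi_{n-k}\qquad(n=0,1,\ldots).
\end{equation}
Multiplying by $z^n$ and summing over $n$, we see that
$\Pi:=\sum_{n\geq 0}\pi_nz^n\in[1,\infty]$ satisfies $\Pi\geq\theta\Pi$. Thus
$\Pi=\infty$. This power series has radius of convergence $e^{-r}$, so
$e^{-r}\leq z<1$, that is, $r>0$.\QED

\noi
{\bf Proof of Corollary~\ref{C:crit}} By parts~(d) and (f) of
Theorem~\ref{T:main}, the process survives precisely when $\de$ belongs to
$I:=\{\de\geq 0:r(\La,a,\de)>0\}$. The process without recoveries survives, so
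$0\in I$, and $I$ is bounded by Lemma~\ref{L:rate}. By part~(b), $r$ is
continuous and nonincreasing in $\de$. Therefore $I=[0,\de_{\rm c})$ with
$0<\de_{\rm c}<\infty$.\QED

\begin{thebibliography}{MSZ94}

\bibitem[AJ07]{AJ07}
M.~Aizenman and P.~Jung.
On the critical behavior at the lower phase transition of the contact process.
{\em ALEA Lat.\ Am.\ J.\ Probab.\ Math.\ Stat.}~3 (2007), 301--320.

\bibitem[AN84]{AN84}
M.~Aizenman and C.M.~Newman.
Tree graph inequalities and critical behavior in percolation models.
{\em J.\ Statist.\ Phys.}~36 (1984), 107--143.

\bibitem[BG90]{BG90}
C.~Bezuidenhout and G.~Grimmett.
The critical contact process dies out.
{\em Ann.\ Probab.}~18 (1990), 1462--1482.

\bibitem[CS26]{CS26}
C.~Campailla and J.M.~Swart.
Equivalence of finite and infinite survival and sharpness of the phase
transition for additive particle systems.
Preprint (2026), arXiv:2611.11441.

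\bibitem[Hua19]{Hua19}
X.~Huang.
Exponential growth and continuous phase transitions for the contact process on
trees. Preprint (2019), arXiv:1911.03330.

\bibitem[Lig99]{Lig99}
T.M.~Liggett.
{\em Stochastic Interacting Systems: Contact, Voter and Exclusion Processes.}
Springer, Berlin, 1999.

\bibitem[MSZ94]{MSZ94}
G.J.~Morrow, R.B.~Schinazi, and Y.~Zhang.
The critical contact process on a homogeneous tree.
{\em J.\ Appl.\ Probab.}~31 (1994), 250--255.

\bibitem[Pem92]{Pem92}
R.~Pemantle.
The contact process on trees.
{\em Ann.\ Probab.}~20 (1992), 2089--2116.

\bibitem[Pro04]{Pro04}
P.E.~Protter.
{\em Stochastic Integration and Differential Equations}, 2nd ed.
Springer, Berlin, 2004.

\bibitem[Swa09]{Swa09}
J.M.~Swart.
The contact process seen from a typical infected site.
{\em J.\ Theoret.\ Probab.}~22 (2009), 711--740. arXiv:math/0507578.

\bibitem[Swa18]{Swa18}
J.M.~Swart.
A simple proof of exponential decay of subcritical contact processes.
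{\em Probab.\ Theory Related Fields}~170 (2018), 1--9. arXiv:1603.09142.

\end{thebibliography}

\end{document}
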